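\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Counting Proof That Pseudocyclic Schemes of Large Rank Are Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muzychuk and Ponomarenko proved that a pseudocyclic association scheme comes from a
Frobenius group, and is determined by its intersection numbers, once its rank is large
in terms of its valency $k>1$. We derive this theorem from two short counting lemmas.
The argument works for all ranks at least $2k^2-3k+2$.
\end{abstract}

\maketitle

\section{Introduction}

An association scheme is \emph{pseudocyclic} if the multiplicities of its non-principal
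irreducible characters are proportional to their degrees (the standard definitions are
collected in Section~\ref{sec:background}). The notion is classical for commutative
schemes~\cite{BCN}, and in this generality it is due to Muzychuk and
Ponomarenko~\cite{MP}. All non-reflexive basis relations of a pseudocyclic scheme have
the same valency (Theorem~\ref{thm:char}), called the \emph{valency} of the scheme.
The basic examples are the \emph{Frobenius schemes}, whose basis relations are the
orbits of a Frobenius group on ordered pairs of points.

The purpose of this paper is to give a short proof of the main result of~\cite{MP},
by which there are no other examples of large rank. Put
\[
f(k)=(k-1)(2k-1)+1=2k^2-3k+2.
\]

\begin{theorem}\label{thm:main}
Frobenius schemes are pseudocyclic. In the opposite direction, a pseudocyclic scheme
is Frobenius provided that its valency $k$ exceeds $1$ and its rank is at least~$f(k)$.
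\end{theorem}

Hanaki and Uno~\cite{HU} showed that every scheme on a prime number of points is
pseudocyclic. So Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
If a scheme of prime degree has valency $k>1$ and rank at least $f(k)$, then it is
schurian.\qed
\end{corollary}

The same argument shows that the schemes in Theorem~\ref{thm:main} can be recovered
from their parameters.

\begin{theorem}\label{thm:sep}
A Frobenius scheme of valency $k$ whose rank is at least $f(k)$ is separable. In
particular, every scheme with the same intersection numbers is isomorphic to it.
\end{theorem}

In~\cite{MP} these statements were obtained, with $4(k-1)k^3$ in place of $f(k)$, by
computing the one point extensions of the scheme and of its algebraic isomorphisms.
Chen and Ponomarenko~\cite{CP17} developed a theory of matching configurations and
reached all ranks greater than $1+6(k-1)^2$. A shorter proof, for degree greater than
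$3k^6$, was found by Hirasaka, Kim and Ponomarenko~\cite{HKP}. Ponomarenko~\cite{P}
extended that approach to coherent configurations of degree $n$, maximal valency $k$
and indistinguishing number $c$ with $n>3k(k-1)c$. The last two papers are the closest
to ours. Each of them introduces a saturation condition and a Desargues-type condition
on the basis relations, and verifies both from the parameters. An isomorphism is then
defined in two stages, and checked on pairs of points in four cases.

We keep the two-stage definition, but need neither the conditions nor the cases.
Instead we fix a rough approximation to the isomorphism, and count at each point the
relations that it gets wrong. This count grows only a little when we pass from two
points to a point determined by them. On the other hand, the relation between two
points with small counts is always right. These two facts make up
Lemma~\ref{lem:defect}, which is the new ingredient. They yield an isomorphism for any
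scheme with $n>k(2k-1)c$ (Theorem~\ref{thm:ext}); for $k>1$ this inequality follows
from $n>3k(k-1)c$.

Several ideas are borrowed. Counting the points that fail to distinguish a pair goes
back to Babai~\cite{B}. Lemma~\ref{lem:det} is essentially in~\cite{P}, and has
precursors in~\cite{CP17,MP}. The estimate in Lemma~\ref{lem:defect}(2) is a pointwise
relative of the splitting sets of~\cite{MP}. Turning a nearly correct map into a correct
one is in the spirit of the self-correction of Blum, Luby and Rubinfeld~\cite{BLR}.
No result of these papers is used in the proofs of Theorems~\ref{thm:main}
and~\ref{thm:sep}. We rely only on the facts in Section~\ref{sec:background}, the
deepest of which is the existence of the Frobenius kernel; it is needed only for the
first sentence of Theorem~\ref{thm:main}.

Section~\ref{sec:pseudo} translates the definition of a pseudocyclic scheme into
combinatorial terms and treats Frobenius schemes. The isomorphism is constructed in
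Section~\ref{sec:ext}, and the two theorems are deduced in Section~\ref{sec:proofs}.
Section~\ref{sec:misc} contains two remarks.

\medskip
{\bf Notation.}
The letter $\Omega$ stands for a finite set with $n>1$ elements, and $1_\Omega$ for the
diagonal of $\Omega\times\Omega$. If $s\subseteq\Omega\times\Omega$ and
$\alpha\in\Omega$, then $s^*$ is the transpose of $s$, $A(s)$ is its adjacency matrix,
and $\alpha s=\{\beta:\ (\alpha,\beta)\in s\}$. In a scheme $(\Omega,S)$, the pair
$(\alpha,\beta)$ lies in the basis relation $r(\alpha,\beta)$, and
$S^\#=S\setminus\{1_\Omega\}$. A point $\delta$ \emph{distinguishes} $\alpha$ from
$\beta$ if $r(\alpha,\delta)\ne r(\beta,\delta)$. The number of points that fail to
do so is written $c(s)$, where $s=r(\alpha,\beta)$.

\section{Pseudocyclic schemes}\label{sec:pseudo}

The following characterization is from~\cite{MP}; for the commutative case
see~\cite[Proposition~2.2.7]{BCN}. As in~\cite{MP}, the proof compares the standard
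character with the regular one.

\begin{theorem}\label{thm:char}
For a scheme $(\Omega,S)$ and a rational number $k>0$, the conditions below are
equivalent:
\begin{enumerate}
\item $m_\chi=k\chi(1)$ for every non-principal irreducible character $\chi$;
\item $n_s=k$ and $c(s)=k-1$ for every $s\in S^\#$.
\end{enumerate}
\end{theorem}

\begin{proof}
Irreducible characters are linearly independent, so by~\eqref{eq:chars} condition~(1)
says that $\tr-\chi_0=k(\reg-\chi_0)$. Put $\rho_s=\reg(A(s))=\sum_t c_{st}^t$.
Evaluating at the matrices $A(s)$, $s\in S$, we see that (1) is equivalent to
\begin{equation}\label{eq:eval}
n-1=k|S^\#|\qquad\text{and}\qquad n_s=k(n_s-\rho_s)\quad\text{for all }s\in S^\#.
\end{equation}
If \eqref{eq:eval} holds, then each $n_s-\rho_s$ is a positive integer, so $n_s\ge k$.
The $n_s$, $s\in S^\#$, add up to $n-1=k|S^\#|$, and hence they all equal~$k$. Thus
\eqref{eq:eval} is equivalent to the statement that $n_s=k$ and $\rho_s=k-1$ for all
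$s\in S^\#$.

It remains to see that $\rho_s=c(s)$ for $s\in S^\#$ when these valencies are equal.
In that case \eqref{eq:triangle} gives $c_{st}^t=c_{tt^*}^s$ for $t\in S^\#$, and both
numbers vanish for $t=1_\Omega$. Now sum over~$t$.
\end{proof}

\begin{theorem}\label{thm:frob}
The scheme of a Frobenius group $G$ with point stabilizer of order $k$ is pseudocyclic
of valency~$k$.
\end{theorem}

\begin{proof}
Two-point stabilizers are trivial, so $n_s=k$ for all $s\in S^\#$. Let
$\alpha\ne\beta$. A point $\delta$ fails to distinguish $\alpha$ from $\beta$ exactly
when some element of $G$ takes $\alpha$ to $\beta$ and fixes~$\delta$. Such an element
is unique, being prescribed on two distinct points. Of the $k$ elements taking $\alpha$
to $\beta$, one lies in the Frobenius kernel and fixes no point, while each of the
others fixes exactly one point. Hence $c(r(\alpha,\beta))=k-1$, and
Theorem~\ref{thm:char} applies.
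\end{proof}

\section{Realization of an algebraic isomorphism}\label{sec:ext}

In this section $(\Omega,S)$ is any scheme, $k$ is its largest valency, and
$c=\max_{s\in S^\#}c(s)$ is its indistinguishing number. All estimates come from the
union bound:
\begin{itemize}
\item[(U)] given at most $N$ pairs, each consisting of two distinct points, all but at
most $Nc$ points distinguish every one of these pairs.
\end{itemize}

\subsection{Determined points}
Say that $\gamma$ is \emph{determined} by $(\alpha,\beta)$ if it is the only point
of $\alpha u\cap\beta v$, where $u=r(\alpha,\gamma)$ and $v=r(\beta,\gamma)$.

\begin{lemma}\label{lem:det}
Let $r(\alpha,\beta)$ have valency $k$, and let $\Delta$ be the set of points
determined by $(\alpha,\beta)$. Then
\begin{enumerate}
\item $|\Omega\setminus\Delta|\le(k-1)c$;
\item if $n>2(k-1)c$, then each point is determined by $(\alpha,\varepsilon)$ for some
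$\varepsilon\in\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point $\gamma$ is determined by $(\alpha,\varepsilon)$ if $\varepsilon$ distinguishes
it from the other points of $\alpha\, r(\alpha,\gamma)$. By (U), for a given $\gamma$
this holds for all but at most $(k-1)c$ points~$\varepsilon$. So (2) follows from (1),
and for (1) it is enough to show that $\varepsilon\in\Delta$ whenever $\beta$ is
determined by $(\alpha,\varepsilon)$.

Put $u=r(\alpha,\beta)$, $v=r(\beta,\varepsilon)$ and $w=r(\alpha,\varepsilon)$. The
assumption on $\beta$ means that $c_{uv}^w=1$. By~\eqref{eq:triangle},
\[
k\,|\alpha w\cap\beta v|=n_uc_{wv^*}^u=n_wc_{uv}^w=n_w\le k,
\]
so $\varepsilon$ is the only point of $\alpha w\cap\beta v$.
\end{proof}

\subsection{Defects}
Fix an algebraic isomorphism $\varphi$ from $(\Omega,S)$ to a scheme $(\Omega',S')$.
For $\alpha',\beta'\in\Omega'$ we write $r(\alpha',\beta')$ for the relation $s\in S$
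with $(\alpha',\beta')\in\varphi(s)$. For tuples of points of $\Omega$ and $\Omega'$,
write $(\alpha_1,\dots,\alpha_j)\sim(\alpha'_1,\dots,\alpha'_j)$ if
$r(\alpha_a,\alpha_b)=r(\alpha'_a,\alpha'_b)$ for all $a$ and~$b$. Since the two schemes
have the same intersection numbers, triangles can be copied in either direction:
\begin{itemize}
\item[(T)] if $(\alpha,\beta)\sim(\alpha',\beta')$, then for every $\gamma$ there is
$\gamma'$, and for every $\gamma'$ there is $\gamma$, such that
$(\alpha,\beta,\gamma)\sim(\alpha',\beta',\gamma')$.
\end{itemize}

Let $g:\Omega\to\Omega'$ be an arbitrary map. The \emph{defect} of
$(\gamma,\gamma')\in\Omega\times\Omega'$ with respect to $g$ is
\[
d(\gamma,\gamma')=|\{\delta\in\Omega:\ r(\gamma,\delta)\ne r(\gamma',g(\delta))\}|.
\]

\begin{lemma}\label{lem:defect}
Let $\alpha,\beta\in\Omega$ and $\alpha',\beta'\in\Omega'$, and put
$m=d(\alpha,\alpha')+d(\beta,\beta')$.
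\begin{enumerate}
\item If $m+kc<n$, then $r(\alpha,\beta)=r(\alpha',\beta')$.
\item If $(\alpha,\beta,\gamma)\sim(\alpha',\beta',\gamma')$ and $\gamma$ is determined
by $(\alpha,\beta)$, then
\[
d(\gamma,\gamma')\le m+(k-1)^2c.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ consist of the points $\delta$ with
$(\alpha,\delta)\sim(\alpha',g(\delta))$ and $(\beta,\delta)\sim(\beta',g(\delta))$.
At most $m$ points lie outside~$\Gamma$.

(1) Put $u=r(\alpha',\beta')$ and suppose that $\beta\notin\alpha u$. For
$\delta\in\Gamma$, use (T) to find $\lambda$ with
$(\alpha,\delta,\lambda)\sim(\alpha',g(\delta),\beta')$. Then $\lambda\in\alpha u$ and
\[
r(\lambda,\delta)=r(\beta',g(\delta))=r(\beta,\delta).
\]
So each point of $\Gamma$ fails to distinguish $\beta$ from some point of $\alpha u$.
By (U) we get $n-m\le|\Gamma|\le kc$, a contradiction.

(2) Put $u=r(\alpha,\gamma)$ and $v=r(\beta,\gamma)$. Let $\delta\in\Gamma$ be such that
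$t=r(\gamma',g(\delta))$ differs from $r(\gamma,\delta)$. Use (T) to find $\lambda$ and
$\mu$ with
\[
(\alpha,\delta,\lambda)\sim(\alpha',g(\delta),\gamma'),\qquad
(\beta,\delta,\mu)\sim(\beta',g(\delta),\gamma').
\]
Then $\lambda\in\alpha u$, $\mu\in\beta v$ and $r(\lambda,\delta)=t=r(\mu,\delta)$. In
particular, neither $\lambda$ nor $\mu$ equals~$\gamma$. So $\delta$ fails to
distinguish a pair from
\[
(\alpha u\setminus\{\gamma\})\times(\beta v\setminus\{\gamma\}).
\]
The two factors have at most $k-1$ points each, and they are disjoint because $\gamma$
is determined by $(\alpha,\beta)$. By (U), there are at most $(k-1)^2c$ such
$\delta\in\Gamma$.
\end{proof}

\subsection{The isomorphism}

\begin{theorem}\label{thm:ext}
Suppose that $n>k(2k-1)c$. Let $(\alpha,\beta)\sim(\alpha',\beta')$, where
$r(\alpha,\beta)$ has valency~$k$. Then exactly one isomorphism $h:\Omega\to\Omega'$
induces $\varphi$ and takes $(\alpha,\beta)$ to $(\alpha',\beta')$.
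\end{theorem}

\begin{proof}
By (T), choose $g:\Omega\to\Omega'$ so that
$(\alpha,\beta,\delta)\sim(\alpha',\beta',g(\delta))$ for every~$\delta$. With respect
to this map, $d(\alpha,\alpha')=d(\beta,\beta')=0$. Let $\Delta$ be as in
Lemma~\ref{lem:det}. Both parts of that lemma apply, since $2(k-1)\le k(2k-1)$.

By Lemma~\ref{lem:defect}(2), $d(\varepsilon,g(\varepsilon))\le(k-1)^2c$ for all
$\varepsilon\in\Delta$. Since $2(k-1)^2+k\le k(2k-1)$, Lemma~\ref{lem:defect}(1) gives
$r(\varepsilon,\delta)=r(g(\varepsilon),g(\delta))$ for all
$\varepsilon,\delta\in\Delta$. Hence in fact
\begin{equation}\label{eq:small}
d(\varepsilon,g(\varepsilon))\le|\Omega\setminus\Delta|\le(k-1)c,
\qquad\varepsilon\in\Delta.
\end{equation}

Put $h(\alpha)=\alpha'$ and $h(\beta)=\beta'$. For any other point $\gamma$, choose
$\varepsilon\in\Delta$ such that $\gamma$ is determined by $(\alpha,\varepsilon)$, and
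use (T) to choose $h(\gamma)$ with
$(\alpha,\varepsilon,\gamma)\sim(\alpha',g(\varepsilon),h(\gamma))$. By
\eqref{eq:small} and Lemma~\ref{lem:defect}(2),
\[
d(\gamma,h(\gamma))\le(k-1)c+(k-1)^2c=k(k-1)c,\qquad\gamma\in\Omega.
\]
As $2k(k-1)c+kc=k(2k-1)c<n$, Lemma~\ref{lem:defect}(1) shows that
\[
r(\gamma_1,\gamma_2)=r(h(\gamma_1),h(\gamma_2)),\qquad\gamma_1,\gamma_2\in\Omega.
\]
In particular, $h$ is injective. Since $|\Omega'|=n$, it is an isomorphism
inducing~$\varphi$.

Two such isomorphisms differ by an automorphism that fixes $\alpha$ and~$\beta$. An
automorphism fixing two points fixes every point determined by them. So this one is
the identity on $\Delta$, and then on $\Omega$ by Lemma~\ref{lem:det}(2).
\end{proof}

\section{Schurity and separability of pseudocyclic schemes}\label{sec:proofs}

\begin{theorem}\label{thm:both}
Let $(\Omega,S)$ be pseudocyclic of valency $k>1$, with $|S|\ge f(k)$. Then
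$\aut(\Omega,S)$ is a Frobenius group, $(\Omega,S)$ is its scheme, and this scheme is
separable.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:char}, every relation in $S^\#$ has valency $k$, and $c=k-1$. Hence
\[
n=1+k|S^\#|>k(k-1)(2k-1)=k(2k-1)c,
\]
and Theorem~\ref{thm:ext} applies to any $(\alpha,\beta)\in s\in S^\#$ and any
$(\alpha',\beta')\in\varphi(s)$. This proves separability. For $\varphi$ the identity,
it says that $G=\aut(\Omega,S)$ acts regularly on each $s\in S^\#$. Therefore $G$ is
transitive on $\Omega$, its orbits on pairs are the elements of $S$, its two-point
stabilizers are trivial, and its point stabilizers have order $k>1$.
\end{proof}

Theorems~\ref{thm:frob} and~\ref{thm:both} together give Theorems~\ref{thm:main}
and~\ref{thm:sep}.

\section{Miscellaneous}\label{sec:misc}

\subsection{Schemes with unequal valencies}
Theorem~\ref{thm:ext} shows that every scheme with $n>k(2k-1)c$ is separable. Such a
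scheme is also schurian. Indeed, let $\varphi$ be the identity and let
$(\alpha,\gamma)\sim(\alpha',\gamma')$. Choose $\beta$ with $r(\alpha,\beta)$ of
valency $k$, and then $\varepsilon\in\Delta$ such that $\gamma$ is determined by
$(\alpha,\varepsilon)$. By (T) there are $\varepsilon'$ and $\beta'$ with
\[
(\alpha,\gamma,\varepsilon)\sim(\alpha',\gamma',\varepsilon'),\qquad
(\alpha,\varepsilon,\beta)\sim(\alpha',\varepsilon',\beta').
\]
The automorphism taking $(\alpha,\beta)$ to $(\alpha',\beta')$ must take $\varepsilon$
to $\varepsilon'$, and hence $\gamma$ to~$\gamma'$.

\subsection{The bound on the rank}
Some lower bound on the rank is necessary. As observed in~\cite{MP}, a non-Desarguesian
affine plane of order $k+1$ yields a non-schurian pseudocyclic scheme of valency $k$ and
rank $k+3$. We do not know whether $f(k)$ can be replaced by a linear function.

\section{Schemes and permutation groups}\label{sec:background}

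The facts below are standard; see~\cite{CP19} for schemes and~\cite{Pa} for groups.

\subsection{Definitions}
A \emph{scheme} $(\Omega,S)$ is a partition $S$ of $\Omega\times\Omega$ into
\emph{basis relations} that contains $1_\Omega$, is closed under transposition, and has
the following property: for $u,v,w\in S$, the \emph{intersection number}
$c_{uv}^w=|\alpha u\cap\beta v^*|$ is the same for all $(\alpha,\beta)\in w$. Its
\emph{degree} is $n=|\Omega|$ and its \emph{rank} is~$|S|$. The \emph{valency}
$n_s=|\alpha s|$ of $s\in S$ is independent of~$\alpha$. Counting the pairs of $v$ in
$\alpha u\times\alpha w$ in two ways gives
\begin{equation}\label{eq:triangle}
n_wc_{uv}^w=n_uc_{wv^*}^u.
\end{equation}
For $(\alpha,\beta)\in s$, the number of points $\delta$ with
$r(\alpha,\delta)=r(\beta,\delta)$ is $c(s)=\sum_{t\in S}c_{tt^*}^s$.

\subsection{Isomorphisms, schurity and separability}
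An \emph{algebraic isomorphism} from $(\Omega,S)$ to $(\Omega',S')$ is a bijection
$\varphi:S\to S'$ that preserves all intersection numbers. It then also preserves the
diagonal, transposition and valencies, and so $|\Omega'|=|\Omega|$. A bijection
$\Omega\to\Omega'$ that maps each $s\in S$ onto $\varphi(s)$ is an \emph{isomorphism
inducing}~$\varphi$. A scheme is \emph{separable} if each algebraic isomorphism from it
is induced by an isomorphism. The permutations of $\Omega$ that preserve every $s\in S$
form the group $\aut(\Omega,S)$. The orbits on $\Omega\times\Omega$ of a transitive group
$G\le\sym(\Omega)$ form the \emph{scheme of}~$G$, and schemes of this kind are
\emph{schurian}.

\subsection{Adjacency algebra}
The matrices $A(s)$, $s\in S$, are a basis of a semisimple complex algebra, in which
$A(u)A(v)=\sum_w c_{uv}^wA(w)$. Its \emph{standard} character is the matrix trace, and
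its \emph{regular} character is given by $\reg(A(s))=\sum_t c_{st}^t$. They decompose
into irreducible characters as
\begin{equation}\label{eq:chars}
\tr=\sum_\chi m_\chi\,\chi,\qquad \reg=\sum_\chi\chi(1)\,\chi,
\end{equation}
where $m_\chi\ge1$ is the \emph{multiplicity} of $\chi$ and $\chi(1)$ is its
\emph{degree}. Both numbers equal $1$ for the \emph{principal} character
$\chi_0:A(s)\mapsto n_s$.

\subsection{Frobenius groups}
A transitive permutation group is \emph{Frobenius} if its point stabilizers are
non-trivial and its two-point stabilizers are trivial. By Frobenius' theorem, the
identity and the fixed-point-free elements of such a group form a regular normal
subgroup, the \emph{Frobenius kernel}.

\end{document}
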